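\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}

\newcommand\wt{\widetilde}
\newcommand\lla{\left\langle}
\newcommand\rra{\right\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{T:tait}{Theorem \ref{T:tait}}
\newtheorem*{T:common}{Theorem \ref{T:common}}

\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the flyping theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tait conjectured that any two reduced alternating diagrams of a prime link are related by flypes. Menasco and Thistlethwaite proved this in 1993 with the help of polynomial invariants. In 2020, Kindred gave a geometric proof using Greene's characterization of alternating links and a hierarchy of ten moves on spanning surfaces.

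We give a short geometric proof. Greene's characterization reduces the problem to two diagrams with a common checkerboard surface. We record each diagram by its crossing arcs on that surface, use flypes to minimize the intersections between the two arc systems, and show by counting outermost arcs that the systems then coincide. The argument applies to all nonsplit links, prime or not.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Tait's nineteenth-century work on knot tables left three conjectures about the reduced alternating diagrams of a prime link: they have the fewest possible crossings, they share a writhe, and any one can be turned into any other by {\it flypes} \cite{tait}. The first two were settled soon after the Jones polynomial appeared \cite{kauff,mur,mur87ii,this,this88a}. The third was settled by Menasco and Thistlethwaite \cite{menthis91,menthis93}, who combined polynomial invariants with a long analysis of surfaces in the style of \cite{men84}.

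We know of one other proof, due to Kindred \cite{kindred}. It avoids polynomials by starting from Greene's characterization of alternating links in terms of definite surfaces \cite{greene} (see also Howie \cite{howie}). Kindred simplifies a definite surface by nine kinds of isotopy and one kind of re-plumbing, and then shows that each re-plumbing comes from a flype. We give a much shorter proof of the theorem, in the sharpened form that Kindred obtained:

\begin{T:tait}[Tait's flyping conjecture \cite{menthis93,kindred}]
Let $D$ and $D'$ be reduced alternating diagrams of a nontrivial nonsplit link $L\subset S^3$, with checkerboard surfaces $B,W$ and $B',W'$. There is a sequence of flypes $D\to\cdots\to D''\to\cdots\to D'$ in which the flypes before $D''$ preserve the isotopy class of $W$ and those after $D''$ preserve the isotopy class of $B'$.
\end{T:tait}

Here $B$ and $B'$ are the positive-definite surfaces. Every prime link is nontrivial and nonsplit. The theorem is sometimes quoted without the primeness hypothesis, for example in \cite{lack}, and our proof has no use for that hypothesis.

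Greene's theorem supplies the diagram $D''$, whose checkerboard surfaces are $B'$ and $W$. Greene used this intermediate diagram to compare crossing numbers and writhes, and Kindred used it as we do. What remains to be proved is:

\begin{T:common}
Two reduced alternating diagrams of a nontrivial nonsplit link that have the same white surface $W$ are related by flypes that preserve $W$. The same holds for black surfaces.
\end{T:common}

Here we part from \cite{kindred}. Instead of simplifying one black surface relative to the other, we work on $W$. Each diagram is determined by its system of crossing arcs in $W$, and a flype that preserves $W$ replaces one arc by another. Use flypes to bring the two systems as close together as possible, and suppose that they still differ. A parity argument shows that every unshared arc of either system crosses the other system. Now smooth the shared crossings. The black regions of the two diagrams become two systems of disks in one handlebody. Say that $b$ disks of the first system and $b'$ disks of the second still have crossings; by symmetry we may assume $b\leq b'$. Outermost arcs of intersection give at least $2b'$ {\it waves}. But minimality allows a wave only two shapes, and a count on two spheres then shows that there are fewer than $2b$ waves.

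Several ingredients are borrowed. That a flype acts on one checkerboard surface by an isotopy is a starting point of \cite{kindred}. Studying curves on the boundaries of the balls above and below the diagram goes back to Menasco \cite{men84}, and waves come from the theory of Heegaard diagrams \cite{whitehead,vkf}. The parity argument (Lemma \ref{L:Cross}) is a variant of the fact that the flow lattice of a bridgeless graph determines its cycle matroid \cite{cv,sw,greenemut}; McCoy has also used lattices to detect flypes \cite{mccoy}. The only results from knot theory that we quote are Fact \ref{F:GL} and Theorem \ref{T:greene}. Neither depends on polynomial invariants or on the flyping theorem.

Section \ref{S:Back} gives background, \S\ref{S:Waves} introduces minimal position and waves, and \S\ref{S:Main} contains the count and the main results. The three lemmas stated in \S\ref{S:Waves} are proved in \S\ref{S:Technical}.

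\section{Alternating diagrams and definite surfaces}\label{S:Back}

\subsection{Basic definitions}\label{S:Basic}

Diagrams lie on $S^2\subset S^3$ and are considered up to isotopy of $S^2$. Throughout, $L$ is a nontrivial nonsplit link, so its diagrams are connected and their regions are disks. A diagram is {\it reduced} if the four regions at each crossing are distinct.

Color the regions of a diagram $D$ black and white in checkerboard fashion. Joining the regions of one color by half-twisted bands at the crossings gives the {\it checkerboard surfaces} $B$ and $W$. We regard them as properly embedded in the link exterior, and we identify $\partial W$ with the link. They meet in one vertical {\it crossing arc} at each crossing, and we use the same letter for a crossing and its arc. Write $v$ for the set of crossing arcs.

The arcs of $v$ cut $B$ into the black regions, $W$ into the white regions, and $\partial W$ into the {\it edges} of $D$. Each edge borders one black region. The boundary of a white region alternates between edges and crossing arcs, and the two edges that flank an arc $e$ there border the two black regions at $e$.

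A diagram of $L$ comes with an orientation-preserving homeomorphism of $S^3$ taking the link that it depicts to $L$. We use this to view $B$ and $W$ as spanning $L$, and we allow it to vary by isotopies of $(S^3,L)$. Thus diagrams with isotopic white surfaces may be taken to have the same white surface $W$, and the crossing arcs of either one may be moved by an isotopy in $W$.

\subsection{Definite surfaces}\label{S:GL}

A checkerboard surface $S$ deformation retracts to its {\it Tait graph}, a plane graph with a vertex in each region of $S$ and an edge dual to each crossing arc. Hence $H_1(S)$ is the group of integer flows on this graph. Once a crossing arc $e$ is co-oriented, the value of a flow $z$ on the dual edge is the intersection number $z\cdot e$. The Tait graphs of a reduced diagram have no loops or bridges.

Gordon and Litherland \cite{gordlith} defined a symmetric bilinear pairing $\lla\cdot,\cdot\rra$ on the first homology of any spanning surface. It depends only on the surface in $S^3$. A connected spanning surface is {\it positive-} or {\it negative-definite} if its pairing is.

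\begin{fact}[\cite{gordlith}; see Proposition 4.1 and Theorem 5.1 of \cite{greene}]\label{F:GL}
Let $S$ be a checkerboard surface of a connected alternating diagram with crossing arcs $v$. Then
\[\lla z,z\rra=\varepsilon\sum_{e\in v}(z\cdot e)^2\qquad\text{for all }z\in H_1(S),\]
where $\varepsilon=\pm1$ is the common handedness of the half-twisted bands of $S$. The two checkerboard surfaces have opposite signs $\varepsilon$.
\end{fact}

\begin{convention}\label{Conv:+-}
We color alternating diagrams so that $B$ is positive-definite and $W$ is negative-definite. All white bands, in all of our diagrams, then have the same handedness.
\end{convention}

\begin{theorem}[Theorem 1.1 and Corollary 5.2 of \cite{greene}]\label{T:greene}
If a nonsplit link in $S^3$ bounds a positive-definite surface and a negative-definite surface, then it has an alternating diagram whose checkerboard surfaces are isotopic rel boundary to these two. The diagram is reduced if and only if neither surface has a homology class of self-pairing $\pm1$.
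\end{theorem}

\subsection{Flypes and crossing arcs}\label{S:Flype}

Suppose a circle $\gamma\subset S^2$ passes through a crossing $e$ of $D$, from one region to the opposite one, and meets $D$ in just two other points. A {\it flype} turns over the tangle on one side of $\gamma$ so as to undo $e$, which creates a crossing at the other two points. Flypes are reversible, and they take reduced alternating diagrams to reduced alternating diagrams. Turning over the whole diagram is a flype, in which the stationary tangle has no crossings.

A flype {\it preserves $W$} if it is realized by an isotopy of $S^3$ that carries the old white surface to the new one. We then regard both diagrams as having the white surface $W$.

\begin{definition}\label{D:Sub}
Let $D$ be a reduced alternating diagram of $L$. A {\it substitute} for $e\in v$ is a properly embedded arc $\omega\subset W$, disjoint from $v$, that joins an edge bordering one black region at $e$ to an edge bordering the other.
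\end{definition}

\begin{lemma}\label{L:Flype}
If $\omega$ is a substitute for $e$, then a flype that preserves $W$ takes $D$ to a diagram with crossing arcs $(v\setminus\{e\})\cup\{\omega\}$.
\end{lemma}

\begin{proof}
Join the ends of $\omega$ to $e$ through the two black regions at $e$. This gives a circle $\gamma$ as above. Thicken a disk bounded by $\gamma$ to a ball whose boundary meets $W$ in $e\cup\omega$. Rotate this ball a half turn about an axis through the midpoints of $e$ and $\omega$, in the direction that untwists $W$ at $e$. This puts a half twist of the same handedness at $\omega$ and leaves the other crossing arcs vertical. The result is the white surface of the flyped diagram.
\end{proof}

\subsection{Cutting along the white surface}\label{S:Cut}

In \S\ref{S:Cut} we allow any diagram whose black regions are disks and whose white bands have the handedness of Convention \ref{Conv:+-}. It may be disconnected.

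Let $M$ be the link exterior cut along $W$. Then $\partial M=\wt W\cup A$, where $\wt W$ is the double cover of $W$ formed by its two sides, and $A$ consists of an annulus $K\times[-1,1]$ for each link component $K$. The black regions are properly embedded disks in $M$. They cut $M$ into the balls $H_+$ and $H_-$ above and below the diagram, so $M$ is a handlebody. Each sphere $\partial H_\pm$ contains one copy of each black disk.

The boundaries of the black disks meet $\wt W$ in the lifts of the crossing arcs. To see how they meet $A$, follow an edge from its overpass to its underpass. At both ends, $B$ and $W$ leave the link in the same direction, and in the middle they leave it in opposite directions. So $\partial B$ swings once around the link, from one side of $W$ to the other, and crosses $A$ in an arc that we call a {\it rung}. By Convention \ref{Conv:+-}, the screw sense of this swing is always the same.

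We may therefore fix an orientation of $\partial M$, and oriented coordinates on $A$, with the following property. If $x^-,x,x^+$ denote consecutive endpoints of crossing arcs along $K$, then the rung over the edge $[x,x^+]$ is the straight segment
\begin{equation}\label{E:Rung}
\text{from }(x,-1)\text{ to }(x^+,1).
\end{equation}
The same coordinates serve for all diagrams with white surface $W$. If $K$ has no crossings, then $K\times\{0\}$ bounds a black disk instead.

The rungs over $[x^-,x]$ and $[x,x^+]$ cut out a parallelogram $P_x\subset A$, shaded in Figure \ref{Fi:Waves}. We call it a {\it strip} of the crossing whose arc ends at $x$. Each strip lies in one of the spheres $\partial H_\pm$, which we orient to agree with $\partial M$.

\begin{obs}\label{O:Cut}
The following hold.
\begin{enumerate}[label=(\Alph*)]
\item The two rungs of a strip of $e$ lie on the two black disks at $e$.
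\item Orient a black disk $R$ as part of one of the spheres $\partial H_\pm$. If a rung of $R$ borders the strip $P_x$ in that sphere, then $\partial R$ runs along the rung toward the corner $(x,\pm1)$. Thus each lifted crossing arc $\wt e\subset\partial R$ begins at a corner of a strip of $e$ in that sphere.
\item Orient a lift of a white region as part of $\partial M$. Each lifted crossing arc in its boundary lies on the black disk that borders the preceding edge.
\end{enumerate}
\end{obs}

\begin{proof}
Part (A) holds because consecutive edges border opposite black regions. For (B), the oriented boundary of $P_x$ runs along its rungs away from $(x,-1)$ and $(x,1)$, and $\partial R$ runs the other way. For (C), the oriented boundary of $\wt W$ runs along $[x,x^+]\times\{1\}$ to $(x^+,1)$ and along $[x,x^+]\times\{-1\}$ to $(x,-1)$. These points are the ends of the rung over $[x,x^+]$.
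\end{proof}

\begin{lemma}\label{L:Same}
If two alternating diagrams of $L$ have the same white surface and the same crossing arcs, then their black surfaces are isotopic, and the diagrams agree after possibly turning one of them over.
\end{lemma}

\begin{proof}
By (\ref{E:Rung}), the two systems of black disks have the same boundary. Since $M$ is irreducible, they are isotopic rel boundary, so we may take the black surfaces to be equal. Extending $B\cup W$ to $L$ and collapsing the crossing arcs recovers the projection sphere and the colored projection. Once we choose which side of the sphere is up, the coloring determines the crossing information.
\end{proof}

\section{Minimal position and waves}\label{S:Waves}

\subsection{Minimal position}\label{S:Minimal}

Let $D$ and $D'$ be reduced alternating diagrams of $L$ with the same white surface $W$, and with crossing arcs $v$ and $v'$. We always arrange that an arc of $v$ and an arc of $v'$ either coincide or are transverse with distinct endpoints. Call the arcs that belong to both systems {\it common}, and let $u\subset v$ and $u'\subset v'$ consist of the remaining arcs. The {\it weight} $|e|$ of $e\in u$ is the number of points in which $e$ meets the arcs of $v'$.

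\begin{definition}\label{D:Minimal}
The pair $D,D'$ is in {\it minimal position} if the quantity
\[\#u+\#u'+\sum_{e\in u}|e|\]
cannot be decreased by changing $D$ and $D'$ through isotopies of their crossing arcs and flypes that preserve $W$.
\end{definition}

This condition is symmetric in $D$ and $D'$. We assume it for the rest of \S\ref{S:Waves}. Lemma \ref{L:Flype} gives:

\begin{obs}\label{O:Weight}
A substitute for $e\in u$ that is transverse to $v'$ meets $v'$ in at least $|e|$ points.
\end{obs}

The next two lemmas contain all that we need from minimal position.

\begin{lemma}\label{L:Cross}
Every arc of $u'$ meets an arc of $u$, and vice versa.
\end{lemma}

\begin{lemma}\label{L:Segment}
Let $\sigma$ be a subarc of an arc of $u'$ that is properly embedded in a white region of $D$.
\begin{enumerate}[label=(\Alph*)]
\item If both ends of $\sigma$ lie on arcs of $u$, then the two ends of either lift of $\sigma$ to $\wt W$ lie on different black disks of $D$.
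\item Suppose $\sigma$ runs from a point $y\in\partial W$ to an arc $g\in u$, and let $R_y$ be the black region of $D$ bordering the edge through $y$. If a crossing $e\in u$ joins $R_y$ to one of the black regions at $g$, then $|e|<|g|$. In particular, $R_y$ is not a black region at $g$.
\end{enumerate}
\end{lemma}

\subsection{Smoothing the common crossings}\label{S:Smooth}

Smooth every common crossing in both diagrams, in the way that merges the white regions, and call the results $D_0$ and $D_0'$. In both cases the white surface changes by removing a half twist, of the same handedness, at each common arc. So $D_0$ and $D'_0$ again have the same white surface $W_0$, and their crossing arcs are $u$ and $u'$. Nothing changes near the arcs of $u$ and $u'$.

The black regions of $D_0$ are those of $D$. In particular they are disks, and the two at any crossing are distinct. Each edge of $D_0$ is a concatenation of edges of $D$ that border the same black region. The same remarks apply to $D_0'$. Call a black region {\it active} if it is incident to a crossing that is not common, and let $b$ and $b'$ be the numbers of active regions of $D$ and $D'$.

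Now apply \S\ref{S:Cut} to $W_0$. From here on, $M$, $H_\pm$, and the strips are those of $D_0$. Let $\Delta\subset M$ be the union of all the black disks of $D_0$, and let $\Delta'\subset M$ be the union of the active black disks of $D'_0$. Both have straight rungs, so $\partial\Delta$ and $\partial\Delta'$ are transverse. Perturb the interior of $\Delta'$ to make it transverse to $\Delta$.

\subsection{Waves}\label{S:WaveDef}

\begin{definition}\label{D:Wave}
A {\it wave} is a subarc $w$ of $\partial\Delta'$ whose interior misses $\partial\Delta$ and whose endpoints are joined by an arc of $\Delta\cap\Delta'$. That arc is the {\it chord} of $w$, and the disk of $\Delta$ containing it is the {\it base} of $w$.
\end{definition}

Each wave lies in one of the spheres $\partial H_\pm$. We give its base the orientation of that sphere.

\begin{obs}\label{O:Many}
There are at least $2b'$ waves.
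\end{obs}

\begin{proof}
By Lemma \ref{L:Cross}, the boundary of each disk of $\Delta'$ meets $\partial\Delta$, so the disk contains at least one arc of $\Delta\cap\Delta'$. These arcs cut off at least two outermost subdisks, and each of those gives a wave. (Circles of $\Delta\cap\Delta'$ play no role.)
\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=.85,font=\small]
\foreach \d in {0,7}{
\begin{scope}[xshift=\d cm]
\fill[black!8] (0,0)--(2,0)--(4,1.6)--(2,1.6)--cycle;
\draw[black!50] (-1.2,0)--(4.6,0);
\draw[black!50] (-1.2,1.6)--(4.6,1.6);
\draw[very thick] (0,-.7)--(0,0)--(2,1.6)--(2,2.3);
\draw[very thick] (2,-.7)--(2,0)--(4,1.6)--(4,2.3);
\node[below] at (0,-.7) {$x^-$};
\node[below] at (2,-.82) {$x$};
\node[above] at (2,2.3) {$x$};
\node[above] at (4,2.3) {$x^+$};
\node at (3.6,.6) {$R_y$};
\end{scope}}
\draw[red,thick] (1,-.7)--(1,0)--(3,1.6)--(3,2.3);
\node[red,below] at (1,-.7) {$y^-$};
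\node[red,above] at (3,2.25) {$y$};
\node at (-.8,2.3) {(I)};
\begin{scope}[xshift=7cm]
\draw[red,dashed] (-1,0)--(1,.8);
\draw[red,thick] (1,.8)--(3,1.6)--(3,2.3);
\fill[red] (1,.8) circle (2pt);
\node[red,below] at (1.1,.78) {$s$};
\node[red,below] at (-1,0) {$y^-$};
\node[red,above] at (3,2.25) {$y$};
\node at (1,1.25) {$R$};
\node at (-.8,2.3) {(II)};
\end{scope}
\end{tikzpicture}
\caption{The two ways that a wave (red) can meet a strip $P_x$ (shaded). The horizontal lines are $K\times\{\pm1\}$, and $\partial\Delta$ is bold.}
\label{Fi:Waves}
\end{center}
\end{figure}

\begin{lemma}\label{L:Shape}
The base $R$ of a wave $w$ is active. The wave meets the interior of exactly one strip $P$, in a single segment, and no other wave meets the interior of $P$. Writing $e(w)\in u$ for the crossing of $P$, one of the following holds (see Figure \ref{Fi:Waves}).
\begin{enumerate}[label=(\Roman*)]
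\item The wave separates the two rungs of $P$, and neither rung lies on $R$.
\item The wave begins at an interior point $s$ of a rung of $P$ that lies on $R$. It cuts a triangle off $P$, at the corner toward which $\partial R$ runs from $s$. It ends at a point $t$ on a lift of an arc $g\in u$ with $|g|>|e(w)|$.
\end{enumerate}
\end{lemma}

\section{Main results}\label{S:Main}

\subsection{Counting waves}\label{S:Count}

We keep the setup of \S\ref{S:Waves}.

\begin{prop}\label{P:Few}
If one of the spheres $\partial H_\pm$ contains exactly $k\geq1$ waves, then $k\leq b-2$.
\end{prop}

\begin{proof}
Call the sphere $\Sigma$. Two waves with a common endpoint leave $\partial\Delta$ on opposite sides, and so they lie in different spheres. Hence the waves in $\Sigma$, closed up by their chords, form $k$ disjoint circles. These circles cut $\Sigma$ into $k+1$ {\it cells}, and the chords cut the active disks into $b+k$ {\it pieces}, each lying in one cell. We claim that every cell contains at least two pieces. This gives $2(k+1)\leq b+k$, as required.

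Every cell abuts a chord, so it contains a piece. Suppose that a cell $Q$ contains just one, which is a piece of the disk $R$. Then every wave in $\partial Q$ has base $R$. Also, every disk with a rung is active, so
\begin{equation}\label{E:NoRung}
Q\text{ contains no rung of a disk other than }R.
\end{equation}

A wave $w\subset\partial Q$ cuts its strip into two parts. No other wave enters the strip, so one of these parts lies in $Q$. By (\ref{E:NoRung}) and Observation \ref{O:Cut} (A), $w$ has type (II) and the part in $Q$ is the triangle. Therefore the oriented curve $\partial R$ enters $Q$ at the endpoint $s$ of $w$, and leaves $Q$ at the endpoint $t$; see Figure \ref{Fi:Count}. As this holds for every wave in $\partial Q$, the curve $\partial R$ can enter $Q$ only at interior points of rungs.

Now choose $w\subset\partial Q$ with $|e(w)|$ as large as possible. Its endpoint $t$ lies on a lift $\wt g$ of an arc $g$ with $|g|>|e(w)|$. The curve $\partial R$ lies in $Q$ just before $t$, and it cannot have entered $Q$ along $\wt g$. So the initial point of $\wt g$ lies in $Q$. By Observation \ref{O:Cut} (B), this point is a corner of a strip $P'\subset\Sigma$ of $g$. The strip $P'$ has a rung on a disk other than $R$, so by (\ref{E:NoRung}) it does not lie entirely in $Q$. Hence some wave $w'\subset\partial Q$ enters $P'$. But then $e(w')=g$, contrary to the choice of $w$.
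\end{proof}

\begin{figure}
\begin{center}
\begin{tikzpicture}[font=\small]
\fill[black!25] (0,0) rectangle (8,1);
\filldraw[fill=black!8,draw=black!50] (1,0) rectangle (2,-2);
\filldraw[fill=black!25,very thick] (.4,-2) rectangle (2.6,-2.5);
\filldraw[fill=black!8,draw=black!50] (4.5,0) rectangle (5.3,-.8);
\filldraw[fill=black!25,very thick] (4.1,-.8) rectangle (5.7,-1.3);
\draw[very thick,->] (0,0)--(8.3,0) node[right] {$\partial R$};
\draw[red,thick] (1.5,0)--(2,-.9) .. controls (3,-2.4) and (6.8,-2.4) .. (6.6,0);
\draw[red,thick,dashed] (1.5,0) .. controls (2.5,1) and (5.6,1) .. (6.6,0);
\fill[red] (1.5,0) circle (2pt);
\fill[red] (6.6,0) circle (2pt);
\node[red,above left] at (1.5,0) {$s$};
\node[red,above right] at (6.6,0) {$t$};
\node[red] at (6.3,-1.7) {$w$};
\node at (.4,.6) {$R$};
\node at (1.5,-1.4) {$P$};
\node at (4.9,-.4) {$P'$};
\node at (5.95,-.3) {$\wt g$};
\end{tikzpicture}
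\caption{A wave $w$ of type (II) and its chord (dashed) on the sphere $\Sigma$. Other disks and strips are omitted. In the proof of Proposition \ref{P:Few}, $Q$ lies inside the red circle.}
\label{Fi:Count}
\end{center}
\end{figure}

\begin{theorem}\label{T:common}
Two reduced alternating diagrams of a nontrivial nonsplit link that have the same white surface $W$ are related by flypes that preserve $W$. The same holds for black surfaces.
\end{theorem}

\begin{proof}
Flypes are reversible, so we may assume that the diagrams $D,D'$ are in minimal position. Suppose that $v\neq v'$. By Lemma \ref{L:Cross}, $u$ and $u'$ are both nonempty, so $b,b'\geq1$. Exchanging the diagrams if necessary, assume that $b\leq b'$. By Observation \ref{O:Many}, one of the spheres $\partial H_\pm$ contains at least $b'\geq b$ waves. This contradicts Proposition \ref{P:Few}.

Thus $v=v'$. By Lemma \ref{L:Same}, the diagrams agree after possibly turning one over, which is a flype that preserves both checkerboard surfaces. The statement for black surfaces follows by taking mirror images.
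\end{proof}

\subsection{Proof of Tait's conjectures}\label{S:Tait}

\begin{theorem}[Tait's flyping conjecture \cite{menthis93,kindred}]\label{T:tait}
Let $D$ and $D'$ be reduced alternating diagrams of a nontrivial nonsplit link $L\subset S^3$, with checkerboard surfaces $B,W$ and $B',W'$. There is a sequence of flypes $D\to\cdots\to D''\to\cdots\to D'$ in which the flypes before $D''$ preserve the isotopy class of $W$ and those after $D''$ preserve the isotopy class of $B'$.
\end{theorem}

\begin{proof}
By Fact \ref{F:GL}, $B'$ and $W$ are definite of opposite signs. Their Tait graphs have no loops, so neither surface has a class of self-pairing $\pm1$. Theorem \ref{T:greene} gives a reduced alternating diagram $D''$ of $L$ whose black and white surfaces are isotopic to $B'$ and $W$. Apply Theorem \ref{T:common} to $D$ and $D''$, and then to $D''$ and $D'$.
\end{proof}

The link $L$ stays fixed throughout the proof, so the flypes respect any orientation of $L$. Since flypes change neither the number of crossings nor the writhe, we recover:

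\begin{cor}[\cite{kauff,mur,mur87ii,this,this88a,greene}]
Any two reduced alternating diagrams of a nontrivial nonsplit oriented link have equal crossing number and equal writhe.
\end{cor}

\section{Proofs of technical lemmas from \S\ref{S:Waves}}\label{S:Technical}

\subsection{Properties of minimal position}

Here we work with the unsmoothed diagrams $D$ and $D'$.

\begin{proof}[Proof of Lemma \ref{L:Cross}]
By symmetry, it suffices to rule out an arc $\beta\in u'$ that is disjoint from $v$. We will show that such an arc is a substitute for some $e\in u$. Lemma \ref{L:Flype} then lets us replace $e$ by $\beta$, which decreases $\#u$ and $\#u'$ and creates no intersections. This contradicts minimal position.

Apply Fact \ref{F:GL} to both diagrams and cancel the terms from the common arcs. For all $z\in H_1(W)$, we get
\begin{equation}\label{E:Form}
\sum_{e\in u}(z\cdot e)^2=\sum_{e\in u'}(z\cdot e)^2.
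\end{equation}
We claim that
\begin{equation}\label{E:Parity}
\text{if }|z\cdot e|\leq1\text{ for all }e\in u,\text{ then }|z\cdot\beta|\leq1.
\end{equation}
View $z$ as a flow on the white Tait graph of $D'$. The edges on which it is odd form a subgraph with even degrees, which is a union of edge-disjoint cycles. Orienting these cycles gives a class $z'\in z+2H_1(W)$ with $|z'\cdot e|\leq1$ for all $e\in v'$. Among the integers of a given parity, $0$ or $\pm1$ has the least square. So replacing $z$ by $z'$ does not decrease the left side of (\ref{E:Form}), and it does not increase any term on the right side. Every term on the right is therefore unchanged, which proves (\ref{E:Parity}).

Let $G$ be the plane graph dual to the arcs $v\cup\{\beta\}$ in $W$. It comes from the white Tait graph of $D$ by splitting one vertex into two vertices $p,q$ joined by an edge dual to $\beta$. Its faces correspond to the black regions of $D$. Name the edges of $G$ by their dual arcs, and form $G_0$ by deleting $\beta$ and doubling every common edge. Since $D'$ is reduced, $\beta$ does not separate $W$, so $G_0$ is connected.

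If $G_0$ had two edge-disjoint paths from $p$ to $q$, then closing each up through $\beta$ and adding the two cycles would give a class violating (\ref{E:Parity}). By Menger's theorem, a single edge $e$ therefore separates $p$ from $q$ in $G_0$. This edge is not doubled, so $e\in u$, and $\{e,\beta\}$ is an edge cut of $G$. The boundary of each face of $G$ crosses this cut an even number of times. The two faces beside $e$ are distinct, so they are also the two faces beside $\beta$. That is, $\beta$ is a substitute for $e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Segment}]
Let $\Omega$ be the white region containing $\sigma$. We build substitutes by following $\sigma$ and parts of crossing arcs in $\partial\Omega$, and pushing the resulting path slightly into a component of $\Omega\setminus\sigma$. Such an arc meets $v'$ once for each point of $v'$ on the parts of crossing arcs that it follows, not counting the ends of $\sigma$.

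For (A), suppose first that both ends of $\sigma$ lie on one arc $g$. Follow $g$, but use $\sigma$ in place of the part of $g$ between these ends. This gives a substitute for $g$ that meets $v'$ at most $|g|-2$ times, contrary to Observation \ref{O:Weight}.

So the ends of $\sigma$ lie on distinct arcs $f,g\in u$. Suppose that a lift of $\sigma$ has both ends on the black disk $R$, and orient $\partial\Omega$ using the corresponding lift of $\Omega$. By Observation \ref{O:Cut} (C), each of $f$ and $g$ is preceded in $\partial\Omega$ by an edge bordering $R$. Each is therefore followed by an edge bordering its other black region. The ends of $\sigma$ divide $f$ into $f_1,f_2$ and $g$ into $g_1,g_2$, numbered in the order of travel. The path $f_2\cup\sigma\cup g_1$ pushes off to an arc from the edge after $f$ to the edge before $g$, which is a substitute for $f$. Likewise, $g_2\cup\sigma\cup f_1$ pushes off to a substitute for $g$. Together these substitutes meet $v'$ in $|f|+|g|-2$ points, so one of them contradicts Observation \ref{O:Weight}.

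For (B), let $e$ join $R_y$ to a black region $R$ at $g$. Follow $\sigma$ from $y$ to $g$, and then follow $g$ to the flanking edge that borders $R$. This path pushes off to a substitute for $e$ that meets $v'$ fewer than $|g|$ times, so $|e|<|g|$ by Observation \ref{O:Weight}. If $R_y$ were a black region at $g$, we could take $e=g$, which is absurd.
\end{proof}

\subsection{The shape of a wave}

\begin{proof}[Proof of Lemma \ref{L:Shape}]
The curves of $\partial\Delta'$ alternate between rungs and lifts of arcs of $u'$. By Lemma \ref{L:Cross}, $w$ does not contain an entire lift.

Nor does $w$ lie within a lift. If it did, it would project to an arc in a white region of $D$, because the arcs of $u'$ miss the common arcs. Both ends of $w$ lie on $R$, so this would contradict Lemma \ref{L:Segment} (A).

Nor does $w$ lie within a rung. A rung of $\Delta'$ meets a circle $K\times\{0\}$ only once, so $w$ would be a straight segment joining the two rungs of a strip. But these lie on different disks.

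Thus $w$ consists of part or all of one rung $r$ of $\Delta'$, together with a {\it tail} at one or both ends of $r$. A tail is a lift of an arc $\sigma$ as in Lemma \ref{L:Segment} (B), running from an endpoint $y$ of an arc of $u'$ to the first point where that arc meets some $g\in u$. The tail ends on $R$, so $R$ is one of the black regions at $g$. Hence $R$ is active, and Lemma \ref{L:Segment} (B) gives
\begin{equation}\label{E:Tail}
R\neq R_y.
\end{equation}

Let $K$ be the component of $\partial W_0$ containing $y$. Reversing both coordinates on $K\times[-1,1]$ preserves our conventions, so we may assume that the tail starts at $(y,1)$. Then $r$ runs from $(y^-,-1)$ to $(y,1)$, where $y^-$ is the endpoint of $u'$ that precedes $y$. If $K$ had no crossings of $D_0$, then $w$ would end on $K\times\{0\}=\partial R_y$, contrary to (\ref{E:Tail}). So $y$ lies on an edge $[x,x^+]$ of $D_0$, the rung over this edge lies on $R_y$, and $w$ enters the strip $P_x$ at $(y,1)$. Comparing positions in the universal cover of $K$, there are three cases.

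If $x<y^-$, then $w$ ends on the rung over $[x,x^+]$. This contradicts (\ref{E:Tail}).

If $x^-<y^-<x$, then $r$ crosses $P_x$ between its rungs, and $w$ has a second tail at $(y^-,-1)$. The rungs of $P_x$ lie on $R_y$ and $R_{y^-}$. By (\ref{E:Tail}), applied to both tails, neither of these disks is $R$. This is type (I).

If $y^-<x^-$, then $w$ has an endpoint $s$ on the rung over $[x^-,x]$, which therefore lies on $R$. The wave cuts off the corner $(x,1)$ of $P_x$, and by Observation \ref{O:Cut} (B), $\partial R$ runs from $s$ toward this corner. The crossing $e(w)$ joins $R_y$ to $R$, so $|e(w)|<|g|$ by Lemma \ref{L:Segment} (B). This is type (II).

In both types, $P_x$ is the only strip that $w$ enters, and $y^-<x<y$. Just one pair $y^-,y$ of consecutive endpoints of $u'$ has $x$ between them, so $P_x$ determines the segment in which a wave can meet it. Distinct waves have disjoint interiors, so no other wave enters $P_x$.
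\end{proof}

\begin{thebibliography}{99}

\bibitem{cv} L. Caporaso, F. Viviani, {\it Torelli theorem for graphs and tropical curves}, Duke Math. J. 153 (2010), 129--171.

\bibitem{gordlith} C. McA. Gordon, R. A. Litherland, {\it On the signature of a link}, Invent. Math. 47 (1978), 53--69.

\bibitem{greenemut} J. E. Greene, {\it Lattices, graphs, and Conway mutation}, Invent. Math. 192 (2013), 717--750.

\bibitem{greene} J. E. Greene, {\it Alternating links and definite surfaces}, with an appendix by A. Juh\'asz and M. Lackenby, Duke Math. J. 166 (2017), 2133--2151; arXiv:1511.06329.

\bibitem{howie} J. Howie, {\it A characterisation of alternating knot exteriors}, Geom. Topol. 21 (2017), 2353--2371.

\bibitem{kauff} L. H. Kauffman, {\it State models and the Jones polynomial}, Topology 26 (1987), 395--407.

\bibitem{kindred} T. Kindred, {\it A geometric proof of the flyping theorem}, arXiv:2008.06490.

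\bibitem{lack} M. Lackenby, {\it Elementary knot theory}, arXiv:1604.03778.

\bibitem{mccoy} D. McCoy, {\it Alternating surgeries}, arXiv:1606.05564.

\bibitem{men84} W. Menasco, {\it Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{menthis91} W. Menasco, M. Thistlethwaite, {\it The Tait flyping conjecture}, Bull. Amer. Math. Soc. 25 (1991), 403--412.

\bibitem{menthis93} W. Menasco, M. Thistlethwaite, {\it The classification of alternating links}, Ann. of Math. (2) 138 (1993), 113--171.

\bibitem{mur} K. Murasugi, {\it Jones polynomials and classical conjectures in knot theory}, Topology 26 (1987), 187--194.

\bibitem{mur87ii} K. Murasugi, {\it Jones polynomials and classical conjectures in knot theory II}, Math. Proc. Cambridge Philos. Soc. 102 (1987), 317--318.

\bibitem{sw} Y. Su, D. G. Wagner, {\it The lattice of integer flows of a regular matroid}, J. Combin. Theory Ser. B 100 (2010), 691--703.

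\bibitem{tait} P. G. Tait, {\it On knots I, II, III}, Scientific Papers, vol. 1, Cambridge Univ. Press, 1898, 273--347.

\bibitem{this} M. Thistlethwaite, {\it A spanning tree expansion of the Jones polynomial}, Topology 26 (1987), 297--309.

\bibitem{this88a} M. Thistlethwaite, {\it Kauffman's polynomial and alternating links}, Topology 27 (1988), 311--318.

\bibitem{vkf} I. A. Volodin, V. E. Kuznetsov, A. T. Fomenko, {\it The problem of discriminating algorithmically the standard three-dimensional sphere}, Russian Math. Surveys 29 (1974), no. 5, 71--172.

\bibitem{whitehead} J. H. C. Whitehead, {\it On certain sets of elements in a free group}, Proc. London Math. Soc. (2) 41 (1936), 48--56.

\end{thebibliography}

\end{document}
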